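# OPTIMAL DISTRIBUTED ALLOCATION OF FINITE SENSING SWARMS IN GYRE FLOWS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ speed-limited mobile sensors that must hold prescribed populations in the cells of a noisy, time-dependent planar flow. Working with the stochastic vehicle dynamics at finite $N$, we identify a critical vehicle speed. Below it, every policy has a population error of order $N$. Above it, we construct a distributed policy whose root mean square error is $O(N^{1/3})$ at all times after $O(\log N)$, from any initial configuration. Robots communicate only within their own cell. No policy, even a centralized one, can improve the exponent $1/3$, and the control effort can be brought arbitrarily close to the minimum as $N$ grows. Policies based on auctions with a fixed period, including that of Mallory et al. (2013), have an error of at least order $N^{1/2}$. We bound the critical speed explicitly for the wind-driven multi-gyre model.

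## 1 Introduction

Lagrangian coherent structures (LCS) divide a geophysical flow into regions, such as gyres, that exchange little fluid (Haller and Yuan, 2000). These regions are natural units for a monitoring mission. Noise carries vehicles across their boundaries (Forgoston et al., 2011), so a prescribed number of sensors can be kept in each region only by continual control.

Mallory et al. (2013) proposed a distributed strategy for this task. The robots in each LCS-bounded cell hold periodic auctions, surplus robots are told to leave, and the others actuate only near the boundary. Their main theorem states that the ensemble is stable and reaches the desired allocation. It rests on a model with constant transition rates between cells, taken from Mather and Hsieh (2011). The rates are not derived from the vehicle dynamics, and the theorem does not bound the error, convergence time, or effort of a finite team. Hsieh et al. (2014) tested the approach on ocean data, and Heckman et al. (2014) computed how the controller changes the escape rate of one vehicle.

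Other work treats the swarm as a density. There are results on controllability (Elamvazhuthi et al., 2017), optimal and constrained control (Sinigaglia et al., 2022; Niu and Notomista, 2026), and the limits of local controllers (Emerick et al., 2026). On graphs, density feedback can switch off transitions at equilibrium (Biswal et al., 2017), but a vehicle of bounded speed cannot switch off noise-induced crossings. For finite teams, a recent preprint (arXiv:2612.45336) shows that mean-field feedback keeps its convergence rate up to the sampling error, locally and for exponentially long times. For cell populations, independent sampling gives an error of order $N^{1/2}$.

Our objective is to find the best accuracy and effort that a finite team can achieve. We show that the optimal error is of order $N^{1/3}$, below the sampling error. It is attained globally and for unlimited time by a distributed leave/stay policy, which also has asymptotically minimal effort. To our knowledge, both the upper and the lower bound of order $N^{1/3}$ are new. The policy needs two resources that Mallory et al. (2013) do not use: a flow model from which a feedforward control is computed in advance, and continuous sharing of one number within each cell.

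Section 2 states the problem and Sect. 3 constructs the policy. Section 4 contains the proofs and ends with the main theorem. Section 5 applies the theorem to gyre flows, and Sect. 6 discusses what remains open.

## 2 Problem Formulation

Let the workspace $\mathcal W$ be a rectangle with normally reflecting walls. Robot $k\in\{1,\dots,N\}$ obeys

$$dq_k=\big(F(q_k,t)+u_k\big)\,dt+\sqrt{2I}\,dB_k,\qquad |u_k|\le c. \tag{1}$$

Here $I>0$ is the noise intensity and the $B_k$ are independent planar Brownian motions. The flow $F$ is bounded and Lipschitz in $(q,t)$. It may be compressible, aperiodic, and much faster than $c$. The main example is the multi-gyre model

$$F=\Big(-\pi A\sin\frac{\pi f}{s}\cos\frac{\pi y}{s}-\mu x,\ \ \pi A\cos\frac{\pi f}{s}\sin\frac{\pi y}{s}\,\partial_xf-\mu y\Big), \tag{2}$$

with $f(x,t)=x+\varepsilon\sin(\pi x/2s)\sin(\omega t+\psi)$.

The workspace is tessellated into $M\ge2$ fixed star-shaped cells

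$$V_i=\{z_i+rR_i(\theta)(\cos\theta,\sin\theta):0\le r<1\},$$

where each $R_i$ is positive, $2\pi$-periodic, and Lipschitz. This covers all convex cells and allows curved boundaries. Let $N_i(t)$ be the number of robots in $V_i$. The desired populations are $\bar N_i=Np_i$ for a fixed probability vector $p$.

A *policy* is any non-anticipating choice of the controls in (1). It may be centralized, randomized, and history dependent. We measure its root mean square error and its effort per robot by

$$\mathcal E(t)=\Big(\frac1M\sum_i\mathbb E\,(N_i(t)-\bar N_i)^2\Big)^{1/2},\qquad J=\limsup_{T\to\infty}\frac1{NT}\int_0^T\sum_k\mathbb E|u_k|^2\,dt. \tag{3}$$

A policy has *auction period* $T_a$ if, on each interval $[nT_a,(n+1)T_a)$, the control $u_k$ depends only on the information available to the team at time $nT_a$ and on the path of robot $k$ since then. The strategy of Mallory et al. (2013) is of this type.

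Throughout, $a$, $C$, and $N_0$ denote positive constants that may change from line to line. They may depend on $\mathcal W$, the cells, $F$, $I$, $c$, $p$, and the plan and gain chosen below. They never depend on $N$, $t$, $T_a$, or the initial positions.

## 3 Methodology

The policy has a feedforward part, which makes the mean populations correct, and a feedback part, which suppresses their fluctuations.

A *plan* is a pair $(\rho,u_0)$ on $\mathcal W\times[t_0,\infty)$, for some $t_0\ge0$. The field $u_0$ is bounded and measurable. The density $\rho$ is Lipschitz in $(q,t)$ and bounded away from zero. With $w=F+u_0-I\nabla\log\rho$, we require

$$\int_{V_i}\rho\,dq=p_i,\qquad \int_{\mathcal W} g\,\partial_t\rho\,dq=\int_{\mathcal W}\rho\,w\cdot\nabla g\,dq \tag{4}$$

for almost every $t$, every $i$, and every Lipschitz $g$. The second condition is the no-flux Fokker–Planck equation of one robot using $u_0$.

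The *speed* of a plan is $\sup|u_0|$. Its *effort* is the upper long-time average of $\int|u_0|^2\rho\,dq$. We define

$$c_*=\inf\{\text{speed of a plan}\},\qquad J_*=\inf\{\text{effort of a plan with speed}<c\}.$$

Neither quantity depends on $N$. Both are values of convex problems in $(\rho,\rho u_0)$, as in Benamou and Brenier (2000). If all $p_i>0$, then $c_*<\infty$: take a smooth, steady, positive $\rho$ with the right cell masses and set $u_0=I\nabla\log\rho-F$. If some $p_i=0$, there is no plan and $c_*=\infty$.

### 3.1 Controller Synthesis

Suppose $c>c_*$ and fix a plan with speed less than $c$. Let $r_i(q)$ be the coordinate $r$ of a point $q\in V_i$. Define the *depth* of $q$ as the planned mass lying closer to the boundary:

$$\sigma_i(q,t)=\int_{\{q'\in V_i:\ r_i(q')\ge r_i(q)\}}\rho(q',t)\,dq'. \tag{5}$$

Set $\sigma_i=0$ outside $V_i$. Then $\sigma_i$ is Lipschitz in $(q,t)$, with a constant $L_\sigma$, and it is strictly decreasing in $r$ on $V_i$. If $q$ has density $\rho(\cdot,t)$ and is conditioned to lie in $V_i$, then $\sigma_i$ is uniform on $(0,p_i)$ at every time.

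Feedback acts only in the boundary layers $\{q\in V_i:\sigma_i<\ell\}$. We take

$$\ell=N^{-1/3},\qquad \beta=\kappa\ell,$$

where the gain $\kappa\in(0,1]$ is small and independent of $N$. We assume $N\ge N_0$, so that $\ell\le\min_ip_i$.

The following balance motivates this scale. In a time $\delta$, noise changes a population by about $N^{1/2}\delta^{1/4}$, a law that goes back to Harris (1965). Bounded control can change it by about $N\delta$. The two are equal when the diffusion length $\sqrt\delta$ is $N^{-1/3}$.

#### 3.1.1 Auction Phase

Each robot in $V_i$ bids $\varphi_i=\min(\sigma_i/\ell,1)$, evaluated at its own position. The cell adds the bids to obtain its surplus

$$\xi_i=\sum_k\varphi_i(q_k,t)-N\Big(p_i-\frac\ell2\Big). \tag{6}$$

Since $\varphi_i$ vanishes outside $V_i$, no communication between cells is needed. The auction runs continuously.

#### 3.1.2 Actuation Phase

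The planned current may cross the level curves of $\sigma_i$, and we compensate with a motion along those curves. Put $\dot\sigma_i=\partial_t\sigma_i+w\cdot\nabla\sigma_i$. The area element in $V_i$ is $rR_i^2\,dr\,d\theta$. Define

$$G_i(r,\theta,t)=\int_0^\theta\rho\,\dot\sigma_i\,rR_i^2\,d\theta',\qquad h_i=\frac{G_i}{\rho\,rR_i^2}\,\partial_\theta q. \tag{7}$$

The field $h_i$ is tangent to the level curves. It is bounded because $|G_i|\le Cr$.

**Algorithm 1.** Before time $t_0$, drift passively. Afterwards, robot $k$ in cell $V_i$ obtains $\xi_i$ from (6) and applies

$$u_k=u_0+\kappa_k\,(h_i-I\nabla\sigma_i),\qquad \kappa_k=\kappa\tanh(\beta\xi_i)\,\mathbf 1\{\sigma_i<\ell\}, \tag{8}$$

with all fields evaluated at $(q_k,t)$.

The feedback keeps the three modes introduced by Mallory et al. (2013). A robot in the layer is pushed outward when $\xi_i>0$ and inward when $\xi_i<0$, while a robot in the interior applies no feedback. For small $\kappa$ we have $|u_k|\le c$. The closed loop has a bounded measurable drift, so it has a unique weak solution by Girsanov's theorem.

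## 4 Analysis

We first find an exact solution of the $N$-robot Fokker–Planck equation and compute its error and effort. We then show that it attracts every initial condition at a rate independent of $N$. Finally, we bound the performance of arbitrary policies.

### 4.1 One- and Two-Robot Densities

Under any policy, each drift is bounded by $b=c+\sup|F|$. By Itô's formula, the law of one robot, or of a pair, solves a no-flux Fokker–Planck equation. Its drift is the conditional expectation of the true drift given the current positions. Reflection across the walls turns this into a periodic equation with bounded measurable drift.

For such equations, probability solutions are determined by their initial data (Bogachev et al., 2015). The fundamental solution has two-sided Gaussian bounds on unit time intervals, and bounded solutions are Hölder continuous at positive times. The constants depend only on the dimension, $I$, and the drift bound (Aronson, 1968). Hence, uniformly over all policies,

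$$\text{the densities of } q_k(t) \text{ and of } (q_k(t),q_l(t)),\ k\ne l,\ \text{ lie in } [a,C]\ \text{ for } t\ge1. \tag{9}$$

For $t\ge2$, the one-robot densities are also uniformly Hölder continuous in $(q,t)$.

### 4.2 An Exact Ensemble Solution

On $\mathcal W^N$ define

$$\nu_t=\prod_k\rho(q_k,t),\qquad U=\sum_i\log\cosh(\beta\xi_i),\qquad Q_t=\frac{\nu_t\,e^{-U}}{Z}. \tag{10}$$

The normalizing constant $Z$ does not depend on $t$, because the joint law of cells and depths under $\nu_t$ does not. We show that $Q_t$ solves the closed-loop Fokker–Planck equation. The construction adapts the familiar idea of adding a drift that preserves a Gibbs measure (e.g., Hwang et al., 2005).

Let $g$ be a polynomial with $g(0)=0$. Then $\int g(\sigma_i)\rho\,dq=\int_0^{p_i}g$ is constant in time. Differentiating and using (4) gives

$$0=\int_{V_i}g'(\sigma_i)\,\dot\sigma_i\,\rho\,dq=\int_0^1g'(\sigma_i)\,G_i(r,2\pi,t)\,dr.$$

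Since $\sigma_i$ is strictly monotone in $r$ and $g'$ is an arbitrary polynomial, $G_i(r,2\pi,t)=0$ almost everywhere. We can therefore integrate by parts in $\theta$ without boundary terms. For every bounded measurable $m(r)$ and Lipschitz $g(q)$,

$$\int_{V_i}m(r)\,\rho\,h_i\cdot\nabla g\,dq=-\int_{V_i}m(r)\,g\,\rho\,\dot\sigma_i\,dq. \tag{11}$$

In the next formulas, $i$ is the cell containing $q_k$. We have $\nabla_kU=\kappa_k\nabla\sigma_i$ and $\partial_tU=\sum_k\kappa_k\partial_t\sigma_i$. The drift of robot $k$ is thus $I\nabla_k\log Q_t+w+\kappa_kh_i$, and the equation to be verified is

$$\int\Phi\,\partial_tQ_t=\sum_k\int Q_t\,(w+\kappa_kh_i)\cdot\nabla_k\Phi\qquad\text{for all Lipschitz }\Phi. \tag{12}$$

Applying (4) in each variable to the test function $\Phi e^{-U}$ gives

$$\int\Phi\,\partial_tQ_t=\sum_k\int Q_t\,w\cdot\nabla_k\Phi-\sum_k\int Q_t\,\Phi\,\kappa_k\dot\sigma_i.$$

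With the other robots fixed, $e^{-U}\kappa_k$ depends on $q_k\in V_i$ only through $r$. By (11), the last term, including its sign, equals $\sum_k\int Q_t\,\kappa_kh_i\cdot\nabla_k\Phi$. This proves (12).

### 4.3 Error and Effort of the Ensemble Solution

Let $X_i=N_i-\bar N_i$. Work under $\nu_t$ and condition on the cell of every robot. For the robots in $V_i$, the variables $1-\varphi_i(q_k)$ are independent and lie in $[0,1]$. They have mean $\ell/(2p_i)$ and second moment $\ell/(3p_i)$. If $\zeta_i$ is their centered sum, then

$$\xi_i=\Big(1-\frac{\ell}{2p_i}\Big)X_i-\zeta_i,$$

and the factor in parentheses lies in $[1/2,1]$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ shows that the conditional expectations of $e^{\pm\beta\zeta_i}$ are at most

$$\exp(\beta^2N\ell/p_i)=\exp(\kappa^2/p_i).$$

The $\zeta_i$ are conditionally independent. Hence $e^{\beta|\zeta|_1}$ has conditional expectation at most $C$, and by Jensen's inequality $e^{-\beta|\zeta|_1}$ has conditional expectation at least $1/C$. Since $|x|-\log2\le\log\cosh x\le|x|$, we obtain

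$$a\,e^{-\beta|X|_1}\le\mathbb E_{\nu_t}\big[e^{-U}\mid X\big]\le C\,e^{-\beta|X|_1/2}. \tag{13}$$

Under $\nu_t$, the vector $X$ is a centered multinomial, supported on a translate of an $(M-1)$-dimensional lattice. By Stirling's formula, its point probabilities are at most $CN^{-(M-1)/2}$ everywhere and at least $aN^{-(M-1)/2}$ for $|x|_1\le\sqrt N$. For $N\ge N_0$ we have $1/\beta\le\sqrt N$. Summing the lower bound in (13) over $|x|_1\le1/\beta$ gives $Z\ge a(\beta\sqrt N)^{-(M-1)}$. The upper bound then gives

$$Q_t(X=x)\le C\beta^{M-1}e^{-\beta|x|_1/2},\qquad\text{so}\qquad \mathbb E_{Q_t}|X|^2\le C\beta^{-2}\le CN^{2/3}. \tag{14}$$

For the effort, note that $|u_k|^2\le g(q_k)$, where $g$ is $|u_0|^2$ plus $c^2$ times the indicator of the layers. The layers have $\rho$-mass $M\ell$. By Hoeffding's inequality, the event $N^{-1}\sum_kg(q_k)>\int g\rho+\ell$ has $\nu_t$-probability at most $e^{-aN^{1/3}}$. Also $Q_t\le\nu_t/Z$, and $1/Z$ is at most polynomial in $N$. Therefore

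$$\mathbb E_{Q_t}\,\frac1N\sum_k|u_k|^2\le\int|u_0|^2\rho\,dq+CN^{-1/3}. \tag{15}$$

### 4.4 Convergence

Write $H(P|Q)=\int P\log(P/Q)$ and $D(P|Q)=\int P\,|\nabla\log(P/Q)|^2$. We need a logarithmic Sobolev inequality $H\le\Lambda D$ for $Q_t$, with $\Lambda$ independent of $N$.

Wang (2024) and Chewi et al. (2024) prove such inequalities for convex mean-field energies. Their constants depend on an interaction smoothness parameter, which here is of order $N$. We remove this dependence by combining two known methods. The first is the Helffer–Ledoux spectral gap criterion (Ledoux, 2001), used as in Wang (2024). The second is stochastic localization (Eldan, 2013; Chen and Eldan, 2022), which, like the method of Chewi et al. (2024), rests on the covariances of Gaussian tilts.

We use the following standard facts (Bakry et al., 2014).

- Multiplying a density by $e^{-v}$ changes its spectral gap and its logarithmic Sobolev constant by a factor of at most $e^{\sup v-\inf v}$.
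- On a convex domain, a density with a $\lambda$-convex potential has gap at least $\lambda$ and satisfies $H\le D/(2\lambda)$.
- The gap of a product measure is the smallest gap of its factors.
- The gap is at least $\lambda$ if and only if $\mathbb E(\mathcal Lg)^2\ge\lambda\,\mathbb E|\nabla g|^2$ on a core of the associated Neumann generator $\mathcal L$.

**Lemma 1.** *Let $d$ be the diameter of $\mathcal W$, let $L>0$, and put $\lambda_0=e^{-Ld}/d^2$. Let $\Psi$ be smooth on the closure of $\mathcal W^N$. Suppose that $|\nabla_k\Psi|\le L$ for every $k$ and that*

$$\sum_{k\ne l}y_k\cdot(\nabla_k\nabla_l\Psi)\,y_l\ge-\frac{\lambda_0}2|y|^2\qquad\text{for all }y\in\mathbb R^{2N}.$$

*Then $Q\propto e^{-\Psi}$ satisfies $H(P|Q)\le\Lambda D(P|Q)$ for all $P$, where $\Lambda$ depends only on $L$ and $d$.*

*Proof.* Write $\mathbf q=(q_1,\dots,q_N)$. For $\tau\ge0$ and $y\in\mathbb R^{2N}$, let $Q^{\tau,y}\propto Q\exp(y\cdot\mathbf q-\tau|\mathbf q|^2/2)$.

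*Step 1: one robot.* Under $Q^{\tau,y}$, the conditional density of $q_k$ given the other robots is $e^{-v}$ times a Gaussian factor, where $v$ is $L$-Lipschitz. The Gaussian factor is a product of two unimodal densities on intervals of length at most $d$.

Such a density $m$, with mode $x_0$, has gap at least $d^{-2}$. Indeed, $(g(x)-g(x_0))^2m(x)\le d\int g'^2m$ by the Cauchy–Schwarz inequality and unimodality, and we integrate over $x$. The conditional gap is therefore at least $\lambda_0$.

For $\tau>1$, put $\tilde v(x)=\sup_{z\in\mathcal W}\,[v(z)-\sqrt\tau|x-z|^2/2]$. Then $0\le\tilde v-v\le L^2/(2\sqrt\tau)$, and $\tilde v+\sqrt\tau|x|^2/2$ is convex. So the conditional gap is at least

$$\lambda(\tau)=\max\big\{\lambda_0,\ e^{-L^2/(2\sqrt\tau)}(\tau-\sqrt\tau)\big\},$$

where $\lambda(\tau)=\lambda_0$ for $\tau\le1$.

*Step 2: all robots.* Let $\tilde\Psi$ be the potential of $Q^{\tau,y}$, and let $\mathcal L=\sum_k\mathcal L_k$ with $\mathcal L_k=\Delta_k-\nabla_k\tilde\Psi\cdot\nabla_k$. Finite cosine series on the box form a core for $\mathcal L$. For such $g$, Bochner's identity reads

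$$\mathbb E(\mathcal Lg)^2=\mathbb E\big[\|\nabla^2g\|_{\rm HS}^2+\nabla g\cdot\nabla^2\tilde\Psi\,\nabla g\big].$$

There is no boundary term because the faces are flat. The same identity holds for each $\mathcal L_k$. We discard the off-diagonal blocks of $\nabla^2g$, and then use the hypothesis and Step 1:

$$\mathbb E(\mathcal Lg)^2\ge\sum_k\mathbb E(\mathcal L_kg)^2-\frac{\lambda_0}2\mathbb E|\nabla g|^2\ge\Big(\lambda(\tau)-\frac{\lambda_0}2\Big)\mathbb E|\nabla g|^2.$$

Thus, for every $y$, the covariance matrix of $Q^{\tau,y}$ has norm at most $K(\tau)=(\lambda(\tau)-\lambda_0/2)^{-1}$. The function $K$ is bounded, and $K(\tau)=\tau^{-1}+O(\tau^{-3/2})$ for large $\tau$. Hence

$$\exp\int_0^TK\,d\tau\le C(L,d)\,T\qquad(T\ge1). \tag{16}$$

*Step 3: localization.* Draw $\mathbf q$ from $P$ and observe $y_\tau=\tau\mathbf q+\tilde B_\tau$, where $\tilde B$ is an independent Brownian motion. Let $P^\tau$ be the posterior law of $\mathbf q$, and let $Q^\tau=Q^{\tau,y_\tau}$. Denote the difference of their means by $e_\tau$, and set $\mathcal H(\tau)=\mathbb E\,H(P^\tau|Q^\tau)$.

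In its own filtration, the observation process has the posterior mean as its drift. The chain rule for entropy and Girsanov's theorem therefore give

$$H(P|Q)=\frac12\int_0^T\mathbb E|e_\tau|^2\,d\tau+\mathcal H(T).$$

Step 2 applies to all linear tilts of $Q^\tau$, so its centered log-Laplace transform at $z$ is at most $K|z|^2/2$. The variational formula for entropy yields $|e_\tau|^2\le2K(\tau)H(P^\tau|Q^\tau)$. It follows that $\mathcal H'\ge-K\mathcal H$, and (16) gives $H(P|Q)\le C(L,d)\,T\,\mathcal H(T)$.

Let $L_2=\sup\|\nabla^2\Psi\|$. For $T>L_2$, the potential of $Q^T$ is $(T-L_2)$-convex. Moreover, $P^T/Q^T$ is proportional to $P/Q$, and $\mathbb EP^T=P$. Hence $\mathcal H(T)\le D(P|Q)/(2(T-L_2))$. Letting $T\to\infty$ removes $L_2$ and proves the lemma. ∎

We apply the lemma to $\Psi=U-\sum_k\log\rho(q_k,t)$. First extend $\log\rho$ and the $\varphi_i$ to the plane and mollify them, without increasing their Lipschitz constants. We may take $L=\operatorname{Lip}(\log\rho)+ML_\sigma$. The off-diagonal form equals

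$$\beta^2\sum_i\operatorname{sech}^2(\beta\xi_i)\Big[\Big(\sum_k\nabla\varphi_i(q_k)\cdot y_k\Big)^2-\sum_k\big(\nabla\varphi_i(q_k)\cdot y_k\big)^2\Big]\ge-M\kappa^2L_\sigma^2|y|^2.$$

We now fix $\kappa$ so that the speed limit holds and $M\kappa^2L_\sigma^2\le\lambda_0/2$. The mollified potentials converge uniformly, so $Q_t$ satisfies $H\le\Lambda D$ with $\Lambda$ independent of $N$ and $t$.

Let $P_t$ be the density of the team under Algorithm 1. The results quoted in Sect. 4.1, applied in dimension $2N$, show that $P_t$ is a bounded, positive, finite-energy solution on compact subintervals of $(t_0,\infty)$. This justifies differentiating the entropy. Since $P_t$ and $Q_t$ solve the same equation, the drift terms cancel:

$$\frac d{dt}H(P_t|Q_t)=-I\,D(P_t|Q_t)\le-\frac I\Lambda H(P_t|Q_t).$$

At time $t_0+1$, compare $P_t$ with the density $P^0$ of driftless robots started from the same positions at $t_0$. Girsanov's theorem gives $H(P_t|P^0)\le Nb^2/(4I)$. We also have $P^0\le C^N$, and $Q_t\ge C^{-N}$ because $Z\le1$ and $U\le2N$. So $H(P_{t_0+1}|Q_{t_0+1})\le CN$, and Pinsker's inequality gives

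$$\|P_t-Q_t\|_{L^1}\le C\sqrt N\,e^{-I(t-t_0)/(2\Lambda)}\qquad(t\ge t_0+1). \tag{17}$$

### 4.5 Limits on Accuracy

Now let the policy be arbitrary. Fix a closed arc of $\partial V_1$ in the interior of $\mathcal W$, and let $\Omega_\delta$ be its $\sqrt\delta$-neighborhood. Because the boundary is Lipschitz, there is $\delta_0\le1$ such that the following holds for $\delta\le\delta_0$. The area of $\Omega_\delta$ is at least $a\sqrt\delta$. Within distance $2\sqrt\delta$ of each of its points lie two discs of radius $a\sqrt\delta$, one in $V_1$ and one in $\mathcal W\setminus V_1$.

By the method of images, the reflecting heat kernel dominates the free one. So a driftless robot started in $\Omega_\delta$ is inside $V_1$ after time $\delta$ with probability at least $a$, and outside with probability at least $a$.

Fix $t\ge2$. Let $\hat q_k$ be the driftless reflected motion that starts from $q_k(t-\delta)$ and is driven by the same $B_k$. Let $\hat N_1$ count the points $\hat q_k(t)$ in $V_1$. Given the past at time $t-\delta$, this is a sum of independent Bernoulli variables. Its conditional variance and (9) give

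$$\mathbb E(\hat N_1-\bar N_1)^2\ge a\sum_k\mathbb P\big(q_k(t-\delta)\in\Omega_\delta\big)\ge aN\sqrt\delta. \tag{18}$$

Reflection in a convex domain does not increase the distance between two paths, so $|q_k(t)-\hat q_k(t)|\le b\delta$. Thus $|N_1(t)-\hat N_1|$ is at most the number of points $\hat q_k(t)$ within $b\delta$ of $\partial V_1$. That strip has area at most $C\delta$. The reflecting heat semigroup preserves the upper bounds in (9), so

$$\mathbb E(N_1(t)-\hat N_1)^2\le C(N\delta+N^2\delta^2).$$

The triangle inequality gives $\mathcal E(t)\ge aN^{1/2}\delta^{1/4}-C(\sqrt{N\delta}+N\delta)$. Take $\delta=\vartheta N^{-2/3}$ with a small constant $\vartheta\le\delta_0$. The right side is then at least $(a\vartheta^{1/4}-2C\vartheta^{1/2})N^{1/3}$. For $\vartheta$ small enough,

$$\mathcal E(t)\ge aN^{1/3}. \tag{19}$$

Suppose next that the policy has auction period $T_a$. Take $\delta=\min(T_a,\delta_0)$ and $t=nT_a+\delta\ge2$. Given the past at $nT_a$, the Girsanov density on $[nT_a,t]$ factorizes, so the controlled robots are themselves independent. By the Cauchy–Schwarz inequality, a one-robot event of driftless probability at least $a$ has controlled probability at least $a^2e^{-b^2\delta/(2I)}$. The argument for (18) therefore applies directly to $N_1(t)$:

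$$\mathcal E(nT_a+\delta)\ge aN^{1/2}\min(T_a,1)^{1/4}. \tag{20}$$

### 4.6 Limits on Speed and Effort

It remains to show that general policies need as much speed and effort as plans do.

**Lemma 2.** *For every $\gamma>0$ there is $\eta>0$, independent of $N$, with the following property. Suppose a policy with effort $J$ satisfies $|\mathbb EN_i(t)/N-p_i|\le\eta$ for all $i$ and all large $t$. Then there is a plan with speed at most $c+\gamma$, effort at most $J+\gamma$, and $\rho\le C$, where $C$ does not depend on $\gamma$.*

*Proof.* Here $o(1)$ denotes terms that vanish as $\eta\to0$, uniformly in $q$, large $t$, $N$, and the policy.

Let $\bar\rho$ be the density of a uniformly chosen robot, and let $\bar u$ be its expected control given its position. Then $|\bar u|\le c$ and $\int|\bar u|^2\bar\rho\le N^{-1}\sum_k\mathbb E|u_k|^2$. The density solves the no-flux equation

$$\partial_t\bar\rho+\nabla\cdot(\bar\rho F+\bar\rho\bar u-I\nabla\bar\rho)=0.$$

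*Smoothing.* Extend all fields by reflection, with normal components odd. Convolve with a product of smooth, even probability kernels, of radius $\eta$ in $x$ and $y$ and radius $\sqrt\eta$ in $t$. Denote the result by a star. The smoothed flux has zero normal component on the walls, by symmetry. Section 4.1 gives

$$a\le\bar\rho^*\le C,\qquad |\partial_t\bar\rho^*|\le C\eta^{-1/2},\qquad \eta\nabla\bar\rho^*=o(1),\qquad(\bar\rho F)^*=\bar\rho^*F^*+o(1).$$

*Correction at the walls.* The field $F^*$ need not be close to $F$ near a wall, where the reflected normal component may jump. For a wall $x=0$, with $\mathcal W$ on the side $x>0$, set

$$\chi_1=F_1(0,y,t)\int_x^\infty(1-\operatorname{sgn}^*)\,dx',$$

where $F_1$ is the $x$-component of $F$. The functions $\chi_1$, $\partial_y\chi_1$, and $\partial_t\chi_1$ are $O(\eta)$. Near this wall, $F_1^*-F_1=\partial_x\chi_1+O(\sqrt\eta)$. Summing the corresponding functions for the four walls gives a Lipschitz $\chi$ with

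$$\chi=O(\eta),\qquad\partial_t\chi=O(\eta),\qquad\nabla\chi=O(1),\qquad F^*=F+\nabla\chi+o(1).$$

*Correction of the masses.* Fix smooth probability densities $m_i$ supported in $V_i$, and define

$$\rho=\bar\rho^*e^{-\chi/I}+\sum_ie_i(t)\,m_i,\qquad e_i=p_i-\int_{V_i}\bar\rho^*e^{-\chi/I}\,dq.$$

Spatial smoothing changes each cell mass by $O(\eta)$. So $p_i-\int_{V_i}\bar\rho^*$ is the time-mollification of an $O(\eta)$ function, and its derivative is $O(\sqrt\eta)$. The bounds on $\chi$ and $\partial_t\bar\rho^*$ then give $e_i=O(\eta)$ and $\partial_t(\rho-\bar\rho^*)=O(\sqrt\eta)$. For small $\eta$, the density $\rho$ is Lipschitz, lies in $[a,C]$, and has cell masses $p_i$.

The function $\partial_t(\rho-\bar\rho^*)$ has integral zero. Let $j=-\nabla\Delta^{-1}\partial_t(\rho-\bar\rho^*)$, with Neumann conditions. The gradient of the Neumann Green function of a rectangle has uniformly bounded $L^1$ norm, so $j=O(\sqrt\eta)$. Now (4) holds with

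$$\rho w=(\bar\rho F)^*+(\bar\rho\bar u)^*-I\nabla\bar\rho^*+j.$$

*Speed and effort.* Since $I\nabla\rho=I\nabla\bar\rho^*-\bar\rho^*\nabla\chi+o(1)$, the control of this plan satisfies

$$\rho u_0=\rho w-\rho F+I\nabla\rho=(\bar\rho\bar u)^*+o(1).$$

The inequality $|(\bar\rho\bar u)^*|\le c\bar\rho^*$ shows that the speed is at most $c+o(1)$. The inequality $|(\bar\rho\bar u)^*|^2\le\bar\rho^*(\bar\rho|\bar u|^2)^*$ shows that the effort is at most $J+o(1)$. ∎

We can now state the main result.

**Theorem 1.** *Consider $N$ robots with dynamics (1), under the assumptions of Sect. 2.*

*(a) Suppose $c>c_*$. For every $\gamma>0$ there are a plan and a gain $\kappa$ for which Algorithm 1 respects the speed limit and, for all $N\ge N_0$ and all initial positions, satisfies*

$$\mathcal E(t)\le CN^{1/3}\quad\text{for all }t\ge C\log N,\qquad J\le J_*+\gamma+CN^{-1/3}.$$

*(b) Every policy has $\mathcal E(t)\ge aN^{1/3}$ for all $t\ge2$.*

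*(c) Every policy with auction period $T_a$ has $\limsup_{t\to\infty}\mathcal E(t)\ge aN^{1/2}\min(T_a,1)^{1/4}$.*

*(d) Suppose $c>c_*$. For every $\gamma>0$ there is $\eta>0$, independent of $N$, such that every policy with $\limsup_{t\to\infty}\mathcal E(t)\le\eta N$ has $J\ge J_*-\gamma$.*

*(e) If $c<c_*$, every policy has $\limsup_{t\to\infty}\mathcal E(t)\ge aN$.*

*Proof.* For (a), choose a plan with speed less than $c$ and effort at most $J_*+\gamma$. By (17), $\|P_t-Q_t\|_{L^1}\le N^{-2}$ for $t\ge C\log N$. Since $|X_i|\le N$ and $|u_k|\le c$, the bounds (14) and (15) carry over from $Q_t$ to $P_t$.

Parts (b) and (c) are (19) and (20).

For the last two parts, note that $|\mathbb EN_i-\bar N_i|\le\sqrt M\,\mathcal E$. Part (e) follows from Lemma 2 with $\gamma<c_*-c$, since no plan has speed below $c_*$.

For (d), fix a plan $(\rho_2,u_2)$ with speed $c_2<c$. Let $(\rho_1,u_1)$ be the plan given by Lemma 2 with tolerance $\gamma'$. On their common time interval, mix the pairs $(\rho_1,\rho_1u_1)$ and $(\rho_2,\rho_2u_2)$ with weights $1-\vartheta$ and $\vartheta$. The mixture is a plan, and

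$$\rho\,(|u_0|-c)\le C\gamma'-\vartheta\,(c-c_2)\inf\rho_2.$$

Take $\vartheta=C'\gamma'$ with $C'$ large and $\gamma'$ small. The mixture then has speed less than $c$. By convexity its effort is at most $J+\gamma'+\vartheta c^2$. Hence $J_*\le J+(1+C'c^2)\gamma'$, which gives (d) for small enough $\gamma'$. ∎

## 5 Results for Gyre Flows

We apply Theorem 1 to the model (2) on $\mathcal W=[0,4s]^2$, with the $4\times4$ grid of square cells used by Mallory et al. (2013). The results in this section are analytical.

### 5.1 Case I: Time-Invariant Flows

Let $S=\sin(\pi x/s)\sin(\pi y/s)$. For $\varepsilon=\mu=0$, the flow is $F_0=As(-\partial_yS,\partial_xS)$. Suppose all $p_i>0$. The average of $e^{\alpha|S|}$ over a cell increases from $0$ to $\infty$ with $\alpha$, so it equals $Mp_i$ for exactly one value $\alpha_i$. On $V_i$, set

$$\rho=\frac{e^{\alpha_i|S|}}{|\mathcal W|},\qquad u_0=I\alpha_i\nabla|S|+F_0-F.$$

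The density is Lipschitz because $S$ vanishes on the cell boundaries. Here $w=F_0$, which is divergence free and tangent both to the walls and to the level sets of $\rho$. So this is a plan. Since $|\nabla S|\le\pi/s$,

$$c_*\le\frac{\pi I}{s}\max_i|\alpha_i|+\sup|F-F_0|. \tag{21}$$

For $\varepsilon=0$, the last term is $4\sqrt2\,\mu s$, so the bound does not depend on the gyre amplitude $A$. If also $\mu=0$, the feedforward control is perpendicular to the local flow, like the control of Mallory et al. (2013). Its magnitude is $I|\alpha_i||F_0|/(As)$, proportional to the local flow speed.

### 5.2 Case II: Time-Varying Flows

The plan above and the bound (21) remain valid for $\varepsilon\ne0$.

More is true when the flow is incompressible and tangent to the walls. This includes (2) with $\mu=0$ and any $\varepsilon$ and $\omega$, as well as aperiodic flows. For targets proportional to cell area, the uniform density with $u_0=0$ is a plan, so $c_*=J_*=0$. Arbitrarily slow vehicles then achieve error $O(N^{1/3})$ with effort $O(N^{-1/3})$ per robot, however strongly the fluid is exchanged between cells.

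In both cases, Theorem 1(c) shows that the earlier strategy, at any fixed auction period, has a long-time error larger than that of Algorithm 1 by a factor of at least order $N^{1/6}$. The order $N^{1/2}$ in (c) is sharp for fixed $T_a$ when $c>c_*$. Indeed, the plan alone attains it: for $\kappa=0$ we have $Q_t=\nu_t$, and (17) still holds.

### 5.3 Case III: Allocations with Empty Cells

If $p_i=0$ for some $i$, then (9) gives $\mathbb EN_i(t)\ge aN$ for all $t\ge1$ under every policy. An example is the request that all robots occupy a single cell. For the dynamics (1), such an allocation cannot be attained exactly at any finite speed, even in the mean. The attainment claim in Theorem 1 of Mallory et al. (2013) can therefore hold only approximately for these targets. The constant $a$ may be very small when the noise is weak.

## 6 Conclusions and Future Outlook

We have determined how accurately a finite swarm can hold an allocation in a noisy flow. The optimal population error is of order $N$ below a critical speed and of order $N^{1/3}$ above it. Above that speed, a distributed boundary-layer feedback reaches the optimal order in logarithmic time and with asymptotically minimal effort.

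Several questions remain open. Theorem 1(c) shows that an error of order $N^{1/3}$ requires $T_a=O(N^{-2/3})$. We have proved attainability for continuous auctions, and do not know whether a period of that order suffices. The case $c=c_*$ is not settled. The policy assumes a known flow, and we have not analyzed its sensitivity to forecast errors. Finally, the constants are not optimized and may be large for weak noise, so numerical work is needed to find the team size at which the gain becomes significant in practice.

## References

Aronson, D. G.: Non-negative solutions of linear parabolic equations, Ann. Scuola Norm. Sup. Pisa, 22, 607–694, 1968.

arXiv:2612.45336: Mean-field feedback control on $N$-agent swarms: long-time local stabilization guarantees, preprint.

Bakry, D., Gentil, I., and Ledoux, M.: Analysis and Geometry of Markov Diffusion Operators, Springer, 2014.

Benamou, J.-D. and Brenier, Y.: A computational fluid mechanics solution to the Monge–Kantorovich mass transfer problem, Numer. Math., 84, 375–393, 2000.

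Biswal, S., Elamvazhuthi, K., and Berman, S.: Mean-field controllability and decentralized stabilization of Markov chains, Part II, arXiv:1703.08515, 2017.

Bogachev, V. I., Krylov, N. V., Röckner, M., and Shaposhnikov, S. V.: Fokker–Planck–Kolmogorov Equations, American Mathematical Society, 2015.

Chen, Y. and Eldan, R.: Localization schemes: a framework for proving mixing bounds for Markov chains, arXiv:2203.04163, 2022.

Chewi, S., Nitanda, A., and Zhang, M. S.: Uniform-in-$N$ log-Sobolev inequality for the mean-field Langevin dynamics with convex energy, arXiv:2409.10440, 2024.

Elamvazhuthi, K., Kuiper, H., Kawski, M., and Berman, S.: Bilinear controllability of a class of advection-diffusion-reaction systems, arXiv:1711.01696, 2017.

Eldan, R.: Thin shell implies spectral gap up to polylog via a stochastic localization scheme, Geom. Funct. Anal., 23, 532–569, 2013.

Emerick, M., Chhatoi, S. P., and Bamieh, B.: On distributed control of continuum swarms: local controllers as differential operators, arXiv:2604.25187, 2026.

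Forgoston, E., Billings, L., Yecko, P., and Schwartz, I. B.: Set-based corral control in stochastic dynamical systems: making almost invariant sets more invariant, Chaos, 21, 013116, 2011.

Haller, G. and Yuan, G.: Lagrangian coherent structures and mixing in two-dimensional turbulence, Physica D, 147, 352–370, 2000.

Harris, T. E.: Diffusion with "collisions" between particles, J. Appl. Probab., 2, 323–338, 1965.

Heckman, C. R., Hsieh, M. A., and Schwartz, I. B.: Going with the flow: enhancing stochastic switching rates in multi-gyre systems, arXiv:1405.7930, 2014.

Hsieh, M. A., Mallory, K., Forgoston, E., and Schwartz, I. B.: Distributed allocation of mobile sensing agents in geophysical flows, Proc. American Control Conference, 2014.

Hwang, C.-R., Hwang-Ma, S.-Y., and Sheu, S.-J.: Accelerating diffusions, Ann. Appl. Probab., 15, 1433–1444, 2005.

Ledoux, M.: Logarithmic Sobolev inequalities for unbounded spin systems revisited, Séminaire de Probabilités XXXV, Springer, 167–194, 2001.

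Mallory, K., Hsieh, M. A., Forgoston, E., and Schwartz, I. B.: Distributed allocation of mobile sensing swarms in gyre flows, Nonlin. Processes Geophys., 20, 657–668, 2013.

Mather, T. W. and Hsieh, M. A.: Distributed robot ensemble control for deployment to multiple sites, Robotics: Science and Systems VII, 2011.

Niu, L. and Notomista, G.: "It is much safer to be sparse than connected": safe control of robotic swarm density dynamics with PDE-optimization with state constraints, arXiv:2604.15516, 2026.

Sinigaglia, C., Manzoni, A., Braghin, F., and Berman, S.: Robust optimal density control of robotic swarms, arXiv:2205.12592, 2022.

Wang, S.: Uniform log-Sobolev inequalities for mean field particles with flat-convex energy, arXiv:2408.03283, 2024.
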